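\documentclass{amsart}
\usepackage{amssymb,enumerate,fullpage}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
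\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ST}{\overline{\mathrm{ST}}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Proper splittings for universally closed S-complete stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that families parametrized by a universally closed, S-complete stack of finite type with affine diagonal can be compactified after an alteration, over any Noetherian base. This extends the splitting theorem of Bejleri, Elmanto and Satriano from good to adequate moduli spaces, and leads to a version for stacks with no moduli space. We also prove an exact extension criterion for universally closed stacks, and show that universal closedness alone does not give a splitting.
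\end{abstract}

\maketitle

\section{Introduction}

Any family parametrized by a proper Deligne--Mumford stack can be compactified after an alteration of its base, because the stack has a finite cover by a scheme. Bejleri, Elmanto and Satriano found a counterpart for stacks with positive-dimensional stabilizers. They proved that a good moduli space $\cX\to Y$ with affine stabilizers and separated diagonal acquires a section over an alteration \cite[Theorem 1.1]{BES}. The section can be made to extend a given rational map if the generic point is polystable and the base is of finite type over a quasi-excellent scheme of dimension at most $3$ \cite[Theorem 1.4]{BES}. Their proof passes to a gerbe by the reduction of stabilizers of \cite{ER}. It needs linear reductivity, which in characteristic $p$ excludes even $\GL_2$ as the stabilizer of a closed point.

In this paper we replace the moduli space by two valuative conditions, universal closedness and S-completeness, and obtain a stronger conclusion (Theorem \ref{thm:main}). Every family extends, whether or not it is polystable, and some scheme proper over $Y$ surjects onto the whole of $\cX$. The proof selects one limit of the family over each valuation ring by minimizing a height, and then shows that these limits form an algebraic family.

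\subsection{Extensions and splittings by alterations}

All stacks are algebraic and quasi-separated. An \emph{alteration} is a proper, surjective, generically finite morphism such that each irreducible component of the source dominates a component of the target. For a discrete valuation ring $R$ with uniformizer $\varpi$, put
\[
\ST_R=[\Spec\big(R[x,y]/(xy-\varpi)\big)/\bG_m],
\]
where $x$ and $y$ have weights $1$ and $-1$. The complement of the point $0=\{x=y=0\}$ is $\Spec R$ with its closed point doubled. Following \cite{AHLH}, a morphism $\cX\to Y$ is \emph{S-complete} if, for every map $\ST_R\to Y$, every lift to $\cX$ over $\ST_R\setminus0$ extends uniquely to $\ST_R$.

If $U$ is open in a scheme $Z$, a \emph{stacky $U$-modification} is a proper morphism $\cZ\to Z$ with finite diagonal which is an isomorphism over $U$, with $U$ schematically dense in $\cZ$. We omit ``stacky'' when $\cZ$ is a scheme.

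\begin{theorem}\label{thm:main}
Let $Y$ be a Noetherian algebraic space, and let $\pi\colon\cX\to Y$ be a universally closed, S-complete morphism of finite type with affine diagonal. Let $Z$ be a Noetherian $Y$-scheme, $U\subset Z$ an open subscheme, and $s\colon U\to\cX$ a $Y$-morphism. Then there are a stacky $U$-modification $\cZ\to Z$ and a commutative diagram
\[
\xymatrix{
U\ar@{^{(}->}[r]\ar@/^1.2pc/[rr]^{s} & \cZ\ar[r]\ar[d] & \cX\ar[d]^-{\pi}\\
& Z\ar[r] & Y.
}
\]
In particular, there is a proper morphism of schemes $Z'\to Z$, finite and surjective over $U$, such that the pullback of $s$ extends to $Z'$.
\end{theorem}

\begin{corollary}\label{cor:split}
Let $\pi$ be as in Theorem \ref{thm:main}, and let $Z$ be a Noetherian algebraic space over $Y$.
\begin{enumerate}[(i)]
\item If $\pi$ is surjective, then some alteration of $Z$ lifts to $\cX$.
\item If $Z$ is integral, then every lift of its generic point to $\cX$ extends to an alteration of $Z$.
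\item There is a scheme $W$, proper over $Y$, with a surjective and universally submersive $Y$-morphism $W\to\cX$.
\end{enumerate}
\end{corollary}

These results apply to the adequate moduli spaces of \cite{Alper}, which include good moduli spaces and GIT quotients by reductive groups in all characteristics.

\begin{theorem}\label{thm:adequate}
Let $\pi\colon\cX\to Y$ be of finite presentation with affine diagonal.
\begin{enumerate}[(i)]
\item If $Y$ is Noetherian and $\pi$ is an adequate moduli space, then $\pi$ is surjective and satisfies the hypotheses of Theorem \ref{thm:main}.
\item If $Y$ is quasi-compact and quasi-separated and $\pi$ is a good moduli space, then some algebraic space, proper and of finite presentation over $Y$, has a surjective $Y$-morphism to $\cX$. Hence every integral $Y$-scheme lifts to $\cX$ after an alteration.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
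\item The good moduli spaces considered in \cite{BES} have affine diagonal by \cite[Theorem 6.1]{AHR}. So Corollary \ref{cor:split} contains \cite[Theorems 1.1 and 1.4]{BES}, and removes the assumptions of separatedness, polystability and quasi-excellence. Theorem \ref{thm:adequate}(ii) needs none of the conditions (FC), (PC) and (N) of \cite[Theorem 1.3]{BES}.
\item We use neither $\Theta$-reductivity nor a local structure theorem in proving Theorems \ref{thm:main} and \ref{thm:adequate}(i). The local structure theorem relevant to adequate moduli spaces is posed as a conjecture in \cite{AHL}.
\item For a good moduli space and $Z$ the spectrum of a discrete valuation ring, Bejleri, Inchiostro and Satriano \cite{BIS} prove Theorem \ref{thm:main} with $\cZ$ a root stack, extending \cite{BV}. For proper tame targets, Jeon \cite{Jeon} resolves rational maps from regular surfaces, and from regular schemes of any dimension in characteristic $0$. We make no regularity claim about $\cZ$.
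\end{enumerate}
\end{remark}

A family can also be compactified if it merely degenerates into a stack of the above kind. Write $\Theta=[\bA^1/\bG_m]$.

\begin{theorem}\label{thm:strata}
Let $\cX$ be locally of finite type over a Noetherian algebraic space $Y$. Let $Z$ be an integral Noetherian $Y$-scheme with function field $K$, and let $\xi\in\cX(K)$ lift its generic point. Suppose that there are $Y$-morphisms $\cM\times B\bG_m\to\cX$ and $f\colon\Theta_{\overline K}\to\cX$ such that
\begin{enumerate}[(i)]
\item $\cM\to Y$ satisfies the hypotheses of Theorem \ref{thm:main}, and
\item $f(1)\simeq\xi$, and the restriction of $f$ to $B\bG_{m,\overline K}$ comes from a $\overline K$-point of $\cM$.
\end{enumerate}
Then $\xi$ extends to an alteration of $Z$.
\end{theorem}

The hypothesis holds for every $\xi$ if $\cX$ has a $\Theta$-stratification whose centers, including the semistable locus, satisfy (i); see \cite{AHLH} for this notion. Such a stack need not be quasi-compact or have a moduli space. Its closed points can have non-reductive stabilizers, as for $B(\bG_a\rtimes\bG_m)$.

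\subsection{An exact criterion: minimal models}

Theorem \ref{thm:main} rests on a criterion that does not assume S-completeness. Let $Z$ be a Noetherian scheme, $D\subset Z$ an effective Cartier divisor, and $U=Z\setminus D$. Let $\cX\to Z$ be universally closed and of finite type with affine diagonal, and let $s\colon U\to\cX$ be a section over $U$. Then $s$ is affine, and $\cA=s_*\cO_U$ is an $\cO_\cX$-algebra of finite type.

\begin{definition}\label{def:height}
A \emph{test ring} is a valuation ring $V$ with a map $\Spec V\to Z$ sending the generic point into $U$. We write $L$ for its fraction field and $v$ for its valuation. A \emph{model} of $s$ over $V$ is a $Z$-morphism $\xi\colon\Spec V\to\cX$ together with an isomorphism $\xi_L\simeq s_L$. A model determines a homomorphism $\xi^*\cA\to L$.

A \emph{height} is a coherent subsheaf $\cG\subset\cA$ which contains $1$ and generates $\cA$ as an algebra. The image of $\xi^*\cG$ in $L$ is a fractional ideal $gV$, and we set $h_\cG(\xi)=-v(g)\geq0$. The model $\xi$ is \emph{minimal} if no model over an extension of $V$ has smaller height.
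\end{definition}

\begin{theorem}\label{thm:criterion}
In this situation the following are equivalent.
\begin{enumerate}[(i)]
\item The section $s$ extends to a stacky $U$-modification of $Z$.
\item After replacing $Z$ by a $U$-modification, there is a height for which any two minimal models over the same discrete test ring are isomorphic.
\end{enumerate}
\end{theorem}

Several ideas behind the proofs come from earlier work. Choosing a model by minimizing a function is familiar from reduction theory; see \cite{SW} for hypersurfaces. The convexity of the set of models appears in \cite{GWZ} for quotient stacks, and is discussed intrinsically in \cite{AHL}. Our way of making the minimum unique adapts Seshadri's use of a generic polarization on a flag variety \cite{Seshadri}.

\subsection{Sharpness of the hypotheses}

Corollary \ref{cor:split}(iii) forces $\pi$ to be universally closed. S-completeness is necessary in the following sense.

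\begin{theorem}\label{thm:converse}
Let $\pi\colon\cX\to Y$ be universally closed and of finite type with affine diagonal, with $Y$ Noetherian. Then $\pi$ is S-complete if and only if the conclusion of Theorem \ref{thm:main} holds for every universally closed $\cX'\to Y'$, where $Y'$ is a Noetherian $Y$-scheme and $\cX'$ is affine and of finite type over $\cX\times_YY'$.
\end{theorem}

One might still hope that every universally closed surjection of finite type splits after an alteration, or at least that every good moduli space does. Both statements are false.

\begin{theorem}\label{thm:examples}
Let $k$ be an algebraically closed field. There are morphisms $\cX\to Y$ of finite type, with $Y$ a smooth projective $k$-variety, which have no section over any alteration of $Y$, of each of the following kinds:
\begin{enumerate}[(i)]
\item a gerbe banded by a smooth affine commutative group scheme with connected fibers;
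\item a good moduli space with finite stabilizers and non-separated diagonal;
\item for $k=\mathbb{C}$, a good moduli space with separated diagonal and non-affine stabilizers.
\end{enumerate}
Moreover, alterations cannot be replaced by finite covers in Corollary \ref{cor:split}(i), even for good moduli spaces.
\end{theorem}

\section{Preliminary results on heights}\label{sec:heights}

In this section and the next we work in the setting of Definition \ref{def:height}. Heights exist because $\cA$ is the union of its coherent subsheaves \cite[Proposition 15.4]{LMB}. A product of heights is a height, and $h_{\cG\cG'}=h_\cG+h_{\cG'}$. An \emph{extension} of valuation rings is an injective local homomorphism. We call a valuation ring \emph{geometric} if its fraction field is algebraically closed. A geometric valuation ring is strictly henselian, and its localizations and quotients at primes are geometric.

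Fix a finite cover of $Z$ by affine opens $\Spec A$ on which $D$ has an equation $\delta$. For each of them, fix a smooth surjection $P=\Spec B\to\cX_A$, and write $P\times_\cX U=\Spec C$. The ring $C$ is smooth over $A[1/\delta]$. A height $\cG$ is given on $P$ by elements $g_1=1,g_2,\dots,g_k$ that generate $C$ as a $B$-algebra.

Every test ring lies over one of the $\Spec A$, and every model over a geometric test ring $V$ lifts to $P$. So the models over $V$ are exactly those induced by $A$-algebra homomorphisms
\begin{equation}\label{eq:chi}
\chi\colon C\to L\quad\text{with}\quad\chi(B)\subset V,
\qquad\text{and}\qquad h_\cG(\chi)=-\min_j v(\chi(g_j)).
\end{equation}

We use Robinson's theorem that the theory of algebraically closed, non-trivially valued fields eliminates quantifiers, in the language with sorts for the field and the value group \cite[Theorem 2.1.1]{HHM}. In particular, an extension of such fields does not change the truth of a first-order statement.

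\begin{lemma}\label{lem:poly}
Fix finitely many heights $\cG_i$. For a geometric test ring $V$ over $A$ which is not a field, let $\Phi(V)$ be the set of vectors $(h_{\cG_i}(\xi))_i$, where $\xi$ runs over the models over $V$. Then $\Phi(V)$ is the set of vectors $t$ satisfying a finite Boolean combination, independent of $V$, of conditions
\[
a=0,\qquad \langle n,t\rangle+v(a)\leq v(b),
\]
where $a,b\in A$ and $n$ is an integer vector.
\end{lemma}
\begin{proof}
Since $B$ and $C$ are finitely presented over $A$, the description \eqref{eq:chi} defines $\Phi(V)$ by a single formula with parameters in $A$. Now eliminate quantifiers.
\end{proof}

For the rest of the section we fix one height $\cG$ and write $h=h_\cG$.

\begin{lemma}\label{lem:min}
Let $V$ be a geometric valuation ring over $Z$.
\begin{enumerate}[(i)]
\item Every $Z$-morphism $\Spec L\to\cX$ extends to $\Spec V$.
\item If $V$ is a test ring, then $h$ attains a minimum $\mu(V)$ on the models over $V$. Moreover $\mu(V')=\mu(V)$ for every geometric extension $V'$ of $V$.
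\end{enumerate}
\end{lemma}
\begin{proof}
If $V$ is a field, then (i) is trivial, and (ii) holds with $\mu=0$ because $s$ itself gives a model of height $0$. Assume that $V$ is not a field.

By universal closedness, (i) holds after a geometric extension of $V$ \cite[Tag 0CLX]{Stacks}. It asserts that some $L$-point of $P\times_\cX\Spec L$ maps into $P(V)$. This is a first-order statement, so it holds for $V$.

For (ii), let $\Gamma$ be the value group, which is divisible. By (i) and Lemma \ref{lem:poly}, the set $\Phi(V)\subset\Gamma_{\geq0}$ is a nonempty finite union of points and intervals. So it has an infimum $\mu\in\Gamma$. For a geometric extension $V'$, the set $\Phi(V')$ is described by the same points and intervals.

Suppose that $\mu\notin\Phi(V)$. Then $\Phi(V)$ contains $(\mu,\mu+\epsilon)$ for some $\epsilon>0$ in $\Gamma$. Choose a geometric extension $V'$ with value group $\Gamma\times\bQ$, ordered lexicographically. There is a model over $V'$ of height $(\mu,1)$. The localization of $V'$ with value group $\Gamma$ is again an extension of $V$, and over it this model has height $\mu$. Hence $\mu\in\Phi(V)$, a contradiction.
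\end{proof}

\begin{lemma}\label{lem:patch}
Let $V$ be a geometric test ring with value group $\Gamma$, and let $\fp\subset V$ be a prime. Let $\Delta\subset\Gamma$ be the value group of $V/\fp$.
\begin{enumerate}[(i)]
\item $\mu(V_\fp)$ is the image of $\mu(V)$ in $\Gamma/\Delta$.
\item If $\delta\notin\fp$, then $\mu(V)=\mu(V/\fp)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that $V$ is the preimage of $V/\fp$ under $V_\fp\to\kappa(\fp)$.

For (i), it suffices to extend any model $\eta$ over $V_\fp$ to a model over $V$. By Lemma \ref{lem:min}(i), the closed fiber of $\eta$ extends to $V/\fp$, and we lift this extension to $P$. We obtain a $\kappa(\fp)$-point of the smooth $V_\fp$-scheme $P\times_{\cX,\eta}\Spec V_\fp$. It extends to a section because $V_\fp$ is henselian. Thus $\eta$ is given by some $\chi$ for which $\chi(B)\subset V_\fp$ reduces into $V/\fp$. This means that $\chi(B)\subset V$.

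For (ii), represent a model over $V/\fp$ by $\overline\chi\colon C\to\kappa(\fp)$. As $C$ is smooth over $A[1/\delta]$, it lifts to $\chi\colon C\to V_\fp$. Then $\chi(B)\subset V$, and $h(\chi)=h(\overline\chi)$ because $g_1=1$. Hence $0\leq\mu(V)\leq\mu(V/\fp)$, and so $\mu(V)\in\Delta$. Conversely, let $\chi$ have height $\mu(V)$. Then all $\chi(g_j)$ lie in $V_\fp$, so $\chi(C)\subset V_\fp$. Reduction modulo $\fp$ gives a model over $V/\fp$ of the same height.
\end{proof}

A test ring lifts uniquely to each $U$-modification of $Z$. The next result says that $\mu$ is given by a divisor on one of them.

\begin{proposition}\label{prop:divisor}
There are a $U$-modification $Z'\to Z$, an integer $m\geq1$, and an effective Cartier divisor $E\subset Z'$ disjoint from $U$, such that $m\mu(V)=v(E)$ for every geometric test ring $V$.
\end{proposition}
\begin{proof}
The $U$-modifications form a cofiltered system. Let $\mathfrak Z$ be the limit of their underlying spaces. We first prove the following local statement.

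\smallskip
\noindent$(*)$ \emph{For each $z\in\mathfrak Z$ there are an open neighborhood $W$ of the image of $z$ in some $U$-modification, an integer $m\geq1$, and a function $a\in\Gamma(W,\cO)$ invertible on $W\cap U$, such that $m\mu(V)=v(a)$ for all geometric test rings over $W$.}
\smallskip

If $z$ lies over $U$, take $W=U$ and $a=1$. Otherwise, let $O$ be the colimit of the local rings at the images of $z$. It is a local $A$-algebra for one of our rings $A$, and $\delta\in O$ is neither a unit nor a zero divisor.

We recall the structure of $O$; compare \cite{Temkin}. A finitely generated ideal containing a power of $\delta$ is principal. Indeed, it comes from a coherent ideal, trivial on $U$, on some $U$-modification, and we may blow that ideal up. Since $O$ is local, such an ideal is generated by one of any given set of generators. Put $\fp=\bigcap_n\delta^nO$. Considering the ideals $(b,\delta^n)$, we see that $O\setminus\fp$ is the set of divisors of powers of $\delta$. This set is multiplicative and totally ordered by divisibility. So $O/\fp$ is a valuation ring in which $\delta\neq0$. Let $V_z$ be an extension of it to an algebraic closure of its fraction field. Then $m\mu(V_z)=v(a)$ for some $m\geq1$ and $a\in O\setminus\fp$.

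We claim that $m\mu(V)=v(a)$ for every homomorphism from $O$ to a geometric valuation ring $V$ in which $\delta\neq0$. Suppose first that the homomorphism is local. Then $\fq=\bigcap_n\delta^nV$ is a prime not containing $\delta$, and $O/\fp\to V/\fq$ is injective and local. Extensions of a valuation to an algebraic closure are conjugate, so $V/\fq$ is an extension of $V_z$. The claim follows from Lemmas \ref{lem:min}(ii) and \ref{lem:patch}(ii). In general, choose a valuation ring of the residue field of $V$ that dominates the image of $O$, and let $V'\subset V$ be its preimage. Then $O\to V'$ is local and $V$ is a localization of $V'$, so Lemma \ref{lem:patch}(i) gives the claim.

By Lemma \ref{lem:poly}, the equality $m\mu(V)=v(a)$ is a first-order sentence whose parameters are $a$ and finitely many elements of $A$. Add to the language a constant for each element of $O$, with axioms saying that these constants lie in the valuation ring, add and multiply as in $O$, and satisfy $\delta\neq0$. By the claim, these axioms imply the sentence in every algebraically closed, non-trivially valued field. By the compactness theorem, finitely many of them suffice. The finitely many elements and relations involved come from $\Gamma(W,\cO)$ for some neighborhood $W$ as in $(*)$. We may also assume that $a$ divides a power of $\delta$ on $W$. This proves $(*)$, since both sides vanish when $V$ is a field.

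As $\mathfrak Z$ is a cofiltered limit of spectral spaces, the preimages $W_i$ of finitely many such neighborhoods cover some $U$-modification $Z'$ \cite[Tag 0A2U]{Stacks}. After raising the functions $a_i$ to powers, we may use the same $m$ for all $i$. On $W_i\cap W_j$, the ratio $a_i/a_j$ has value $0$ on every geometric test ring, so it is integral over the structure sheaf. The integral closure of $\cO_{Z'}$ in the direct image of $\cO_U$ is a filtered union of coherent subalgebras. Replace $Z'$ by the spectrum of one that contains all these ratios. The $a_i$ then define the required divisor $E$.
\end{proof}

\section{Proof of Theorem \ref{thm:criterion}}

We use two standard results. First, a stack of finite type over a Noetherian scheme with finite diagonal admits a finite surjection from a scheme \cite[Theorem 2.7]{EHKV}. Second, a separated morphism of finite type between Noetherian schemes is proper if it satisfies the valuative criterion for those discrete valuation rings whose generic point maps to a fixed dense open subset of the source \cite[Tag 0CM1]{Stacks}.

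Replacing $Z$ by a $U$-modification replaces $\cA$ by its pullback. If we also replace a height by the image of its pullback, then models and their heights are unchanged.

\begin{proof}[Proof that (ii) implies (i)]
Let $\cG$ be a height as in (ii). We may assume that the divisor $E$ of Proposition \ref{prop:divisor} lies on $Z$. Let $\cC\subset\cA$ be the $\cO_\cX$-subalgebra generated by $\cG^m(-E)$, and put
\[
\cZ=\Spec_\cX\cC.
\]
This stack is of finite type over $Z$ and has affine diagonal. Since $\cC[1/\delta]=\cA$, we have $\cZ_U=U$, and $U$ is schematically dense in $\cZ$. The projection $\cZ\to\cX$ extends $s$. For a test ring $V$, a $Z$-morphism $\Spec V\to\cZ$ is the same as a model $\xi$ with $mh(\xi)\leq v(E)$, that is, a minimal model.

Let $Q\to\cZ$ be a smooth surjection from a scheme of finite type over $Z$. The morphism
\[
I=Q\times_\cZ Q\longrightarrow Q\times_ZQ
\]
is affine. It is an isomorphism over $U$, and $I_U$ is dense in $I$. A point of $Q\times_ZQ$ with values in a discrete test ring gives two minimal models. They are isomorphic by (ii), so the point lifts to $I$. Hence the morphism is proper, and $\cZ$ has finite diagonal over $Z$.

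Choose a finite surjection $T\to\cZ$ from a scheme, and replace $T$ by the closure of $T_U$. Then $T$ is separated over $Z$ and still surjects onto $\cZ$. Let $R$ be a discrete test ring with fraction field $K$, and consider a $K$-point of $T$ over $Z$. Over a geometric extension $V$ of $R$ there is a minimal model, by Lemma \ref{lem:min}. As $T\to\cZ$ is finite, our point extends to a $V$-point of $T$. As $V\cap K=R$, it extends to an $R$-point. So $T$ is proper over $Z$, and therefore so is $\cZ$.
\end{proof}

\begin{proof}[Proof that (i) implies (ii)]
Let $g\colon\cZ\to\cX$ extend $s$. The coarse space of $\cZ$, which exists by \cite{KM}, is dominated by a $U$-modification of $Z$ \cite[Corollaire 5.7.12]{RG}. Pulling $\cZ$ back to this modification and taking the closure of $U$, we may assume that $\cZ\to Z$ has finite fibers. A finite cover $T\to\cZ$ by a scheme is then finite over $Z$, and so affine over $\cX$.

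For each chart $P$, the stack $\cZ\times_\cX P$ has finite diagonal. Its coarse space is of finite type over $P$ and has a finite cover by the affine scheme $T\times_\cX P$. So it is affine by Chevalley's theorem. It follows that $\cC=g_*\cO_\cZ$ is a subalgebra of $\cA$ of finite type, that $\cC[1/\delta]=\cA$, and that $\cZ\to\Spec_\cX\cC$ is proper.

Choose a coherent subsheaf $\cF\subset\cC$ that contains $1$ and generates $\cC$. Then $\cG=\cF(D)$ is a height. We have $h_\cG(\xi)\geq v(D)$, with equality exactly when $\xi$ lifts to $\Spec_\cX\cC$. Over a geometric test ring $V$, this happens exactly when $\xi$ lifts to $\cZ$. By properness, there is one such model up to isomorphism. Thus two minimal models over a discrete test ring $R$ become isomorphic over a geometric extension $V$. The isomorphism is defined over the fraction field $K$ of $R$. It is therefore defined over $R=V\cap K$, because the diagonal of $\cX$ is affine.
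\end{proof}

\section{Proof of Theorem \ref{thm:main}}

The hypotheses are stable under base change, so we may assume that $Y=Z$. After blowing up $Z\setminus U$, we are in the setting of Section \ref{sec:heights}, with $\cX\to Z$ now S-complete. We will construct a height as in Theorem \ref{thm:criterion}(ii).

Let $R$ be a discrete test ring with fraction field $K$ and $v(\varpi)=1$. Let $V$ be an extension of $R$ to $\overline K$. We view $S=R[x,y]/(xy-\varpi)$ as the graded subring of $K[x^{\pm1}]$ spanned by the monomials $ax^n$ with $v(a)\geq0$ and $v(a)+n\geq0$.

Two models $\xi_0,\xi_1$ over $R$ glue to a map $\ST_R\setminus0\to\cX$, with $\xi_0$ on $\{x\neq0\}$ and $\xi_1$ on $\{y\neq0\}$. This map extends to $\gamma\colon\ST_R\to\cX$. For rational $t\in[0,1]$, substituting an element of value $t$ for $x$ gives a model $\xi_t$ over $V$. We call $(\xi_t)$ the \emph{segment} from $\xi_0$ to $\xi_1$. For a height $\cG$, let $\cG(\gamma)$ be the image of $\gamma^*\cG$ under the natural map $\gamma^*\cA\to K[x^{\pm1}]$.

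\begin{lemma}\label{lem:convex}
The function $t\mapsto h_\cG(\xi_t)$ is the maximum of finitely many affine functions. If it is constant, then $\cG(\gamma)=aS$ for some $a\in K^\times$.
\end{lemma}
\begin{proof}
The graded $S$-module $\cG(\gamma)$ is generated by finitely many nonzero monomials $a_jx^{n_j}$, and
\[
h_\cG(\xi_t)=\max_j\big(-v(a_j)-n_jt\big).
\]
If this is constant, then it equals one of the affine functions, say the first. So $n_1=0$. Evaluating at $t=0$ and $t=1$ gives $v(a_j)\geq v(a_1)$ and $v(a_j)+n_j\geq v(a_1)$. Hence $a_jx^{n_j}\in a_1S$ for all $j$.
\end{proof}

\begin{proposition}\label{prop:detect}
There are finitely many heights $\cG_0,\dots,\cG_r$ with the following property. If $\xi_0$ and $\xi_1$ are models over any discrete test ring, and every $h_{\cG_i}$ is constant on the segment between them, then $\xi_0\simeq\xi_1$.
\end{proposition}
\begin{proof}
We first construct the heights. Let $\cG_0$ be any height, and put
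\[
q\colon\cP=\Proj_\cX\bigoplus_{n\geq0}\cG_0^n\longrightarrow\cX.
\]
The degree one element $1\in\cG_0$ cuts out a $q$-ample effective Cartier divisor $H$, with complement $\Spec_\cX\cA=U$. Let $j\colon U\to\cP$ be the inclusion.

For each of our opens $\Spec A$, choose a smooth surjection $p\colon Q\to\cP_A$ from an affine scheme. The morphism $p$ is affine, so $\cB=p_*\cO_Q$ is a flat algebra of finite type. In particular $\cB\subset j_*j^*\cB=\bigcup_N\cB(NH)$. Choose a coherent subsheaf $\cF_0\subset\cB$ that generates it. Since $U_A$ is an affine scheme and $j^*\cB$ is flat, Lazard's theorem factors $j^*\cF_0\to j^*\cB$ through a finite free module. By adjunction we obtain maps
\[
\cF_0\longrightarrow j_*\cO_{U_A}^{\oplus n}\xrightarrow{\ \psi\ }j_*j^*\cB
\]
whose composite is the inclusion. Choose $N$ such that $\psi$ sends $\cO(-NH)^{\oplus n}$ into $\cB$. Let $\cF\subset j_*\cO_{U_A}^{\oplus n}$ be the sum of $\cO(-NH)^{\oplus n}$ and the image of $\cF_0$. Then $\cF$ is coherent, and $\psi(\cF)$ lies in $\cB$ and generates it as an algebra.

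For $1\leq k\leq n$, let $\cI_k\subset j_*\cO_{U_A}$ be the image of $\bigwedge^k\cF$ under the determinant of the first $k$ coordinates. It contains $\cO(-kNH)$. By \cite[Corollaire 15.5]{LMB}, it extends to a coherent subsheaf $\cI_k\subset j_*\cO_U$ on all of $\cP$, which we may take to contain $\cO(-kNH)$. For $M\gg0$, the sheaf $\cI_k(MH)$ contains $\cO(H)$ and is generated relative to $q$. Thus $q_*\big(\cI_k(MH)\big)\subset\cA$ is coherent and contains $\cG_0$, so it is a height. Let $\cG_1,\dots,\cG_r$ be the heights obtained in this way from all $A$ and all $k$.

Now suppose that all $h_{\cG_i}$ are constant on a segment $\gamma$ lying over $\Spec A$. By Lemma \ref{lem:convex}, $\cG_0(\gamma)=a_0S$ is invertible. So $\gamma$ lifts to $\widetilde\gamma\colon\ST_R\to\cP_A$, with generic point in $U$. Let $\Lambda\subset K[x^{\pm1}]^{\oplus n}$ be the image of $\widetilde\gamma^*\cF$. Let $I_k(\Lambda)$ be the image of $\bigwedge^k\Lambda$ under the determinant of the first $k$ coordinates. If $\cG_i$ is the height attached to $A$ and $k$, then relative generation gives $\cG_i(\gamma)=a_0^MI_k(\Lambda)$. By Lemma \ref{lem:convex} again,
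\[
I_k(\Lambda)=b_kS\quad\text{with }b_k\in K^\times,\qquad 1\leq k\leq n.
\]

It follows that $\Lambda$ is generated in degree $0$. Indeed, choose $e\in\Lambda$ of degree $0$ with first coordinate $b_1$. Then $\Lambda=Se\oplus\Lambda'$, where $\Lambda'\subset K[x^{\pm1}]^{\oplus(n-1)}$ is the kernel of the first coordinate. We have $I_k(\Lambda)=b_1I_{k-1}(\Lambda')$, so induction on $n$ applies to $\Lambda'$.

Let $\Omega$ be the graded $S$-algebra corresponding to $\widetilde\gamma^*\cB$, and let $\Omega_K$ be the fiber of $\cB$ at the given $K$-point of $U$. By flatness, $\Omega$ is a subring of $\Omega_K[x^{\pm1}]$. It is generated by $\psi(\Lambda)$, so $\Omega=S\cdot\Omega_0$. Therefore $\Omega[1/x]$ and $\Omega[1/y]$ have the same degree zero part, namely $\Omega_0\subset\Omega_K$.

Let $\widetilde\xi_0,\widetilde\xi_1\colon\Spec R\to\cP_A$ be the two ends of $\widetilde\gamma$. We have shown that the pullback of $Q$ along either of them is $\Spec\Omega_0$. The two projections $\Spec\Omega_0\to Q$ agree over $K$, so they agree. Hence the unique isomorphism between $\widetilde\xi_0$ and $\widetilde\xi_1$ over $K$ extends over $\Omega_0$. Now $\Omega_0$ is faithfully flat over $R$, so $K\cap\Omega_0=R$. Since $\Isom_R(\widetilde\xi_0,\widetilde\xi_1)$ is affine, the isomorphism extends over $R$. Applying $q$ gives $\xi_0\simeq\xi_1$.
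\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:poly} to the heights of Proposition \ref{prop:detect}. Let $\Sigma\subset\bZ^{r+1}$ be the finite set of vectors $n$ that occur there, for all $A$. Choose $c\in\bZ_{>0}^{r+1}$ outside every proper subspace of $\bQ^{r+1}$ spanned by elements of $\Sigma$. Put
\[
\cG=\cG_0^{c_0}\cdots\cG_r^{c_r},\qquad\text{so that}\qquad h_\cG=\sum_ic_ih_{\cG_i}.
\]

Let $R$ and $V$ be as above. The set $\Phi(V)\subset\bQ^{r+1}$ is a Boolean combination of finitely many half-spaces with normals in $\Sigma$. Let $w\in\Phi(V)$, and suppose that the normals of the bounding hyperplanes through $w$ do not span $\bQ^{r+1}$. By the choice of $c$, some vector $u$ orthogonal to these normals has $\langle c,u\rangle<0$. For small rational $\epsilon>0$ we have $w+\epsilon u\in\Phi(V)$, so $w$ does not minimize $\langle c,-\rangle$. Thus the minimum of $\langle c,-\rangle$ on $\Phi(V)$ is attained only at vertices of the hyperplane arrangement, and there are finitely many of these.

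Let $\xi_0$ and $\xi_1$ be minimal models over $R$ for $\cG$. By Lemma \ref{lem:convex}, $h_\cG$ is convex on the segment between them, so every $\xi_t$ is minimal. The continuous piecewise affine path $t\mapsto(h_{\cG_i}(\xi_t))_i$ therefore takes finitely many values, and so is constant. By Proposition \ref{prop:detect}, $\xi_0\simeq\xi_1$. Theorem \ref{thm:criterion} now produces $\cZ$, and we take for $Z'$ a finite cover of $\cZ$ by a scheme.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:split}]
A Noetherian algebraic space has a finite cover by a scheme \cite[Th\'eor\`eme 16.6]{LMB}. So in (i) and (ii) we may assume that $Z$ is an integral scheme. For (ii), spread the lift out to a dense open $U$, apply Theorem \ref{thm:main}, and take an irreducible component of $Z'$ that dominates $Z$. For (i), the generic fiber of $\cX_Z$ has a point over a finite extension of the function field. Replace $Z$ by a finite cover with that function field and apply (ii).

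For (iii), we may likewise assume that $Y$ is a scheme. Let $U\to\cX$ be a smooth surjection from an affine scheme. Choose an immersion $U\to\bP^n_Y$ with closure $Z$, and let $W=Z'$ be given by Theorem \ref{thm:main}. The restriction of $W\to\cX$ to the preimage of $U$ is a finite surjection followed by a smooth surjection. So $W\to\cX$ is surjective and universally submersive.
\end{proof}

\section{Moduli spaces and degenerations: proofs of Theorems \ref{thm:adequate} and \ref{thm:strata}}

The following lemma describes how S-completeness can fail.

\begin{lemma}\label{lem:dichotomy}
Let $\cX$ be of finite type with affine diagonal over a discrete valuation ring $R$. Then an $R$-morphism $f\colon\ST_R\setminus0\to\cX$ either is affine or extends uniquely to $\ST_R$.
\end{lemma}
\begin{proof}
Let $T=\Spec S$ and $T^\circ=T\setminus0$, with $S$ as in the previous section. For every flat $T$-scheme $T'$, flat base change gives $\Gamma(T',\cO)=\Gamma(T'\times_TT^\circ,\cO)$. Since the diagonal of $\cX$ is affine, isomorphisms between objects of $\cX(T')$ extend uniquely from $T'\times_TT^\circ$ to $T'$. This gives uniqueness. It also shows that any extension of $T^\circ\to\cX$ to $T$ descends to $\ST_R$.

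Choose a smooth surjection $P\to\cX$ from an affine scheme. Put $P^\circ=T^\circ\times_\cX P$ and $F=\Gamma(P^\circ,\cO)$. As $P^\circ$ is affine over $T^\circ$, it is the preimage of $T^\circ$ in $\Spec F$. If $(x,y)F=F$, then $P^\circ$ is affine. So is its quotient $(\ST_R\setminus0)\times_\cX P$ by the free action of $\bG_m$, and hence $f$ is affine.

Suppose that $(x,y)F\neq F$. The elements $x$ and $y$ are not zero divisors in $F$, and $F=F[1/x]\cap F[1/y]$. So $x,y$ is a regular sequence on $F$, and $\mathrm{Tor}^S_i(S/(x,y),F)=0$ for $i>0$. The same vanishing holds for the other residue fields of $S$, because $P^\circ\to T^\circ$ is smooth. A module over a Noetherian ring with no higher Tor against any residue field is flat. Thus $F$ is faithfully flat over $S$.

The projection $P^\circ\to P$ extends to $\Spec F$, which gives an object of $\cX(F)$. By the first paragraph, its descent datum over $T^\circ$ extends to a descent datum for $S\to F$. Stacks with affine diagonal satisfy fpqc descent \cite[Corollaire 10.7]{LMB}, so we obtain the required map $T\to\cX$.
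\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adequate}]
For (i), $\pi$ is surjective and universally closed by \cite[Theorem 5.3.1]{Alper}. Any map $\ST_R\to Y$ factors through the good moduli space $\Spec R$, and $\cX_R$ is adequately affine \cite[Proposition 4.2.1]{Alper}. If a lift $\ST_R\setminus0\to\cX_R$ were affine, then the scheme $\ST_R\setminus0$ would be adequately affine, and so affine \cite[Theorem 4.3.1]{Alper}. But it is not separated. So $\pi$ is S-complete by Lemma \ref{lem:dichotomy}.

For (ii), by \cite[Theorem 6.1]{AHR} there is an \'etale surjection $Y'\to Y$ from an affine scheme such that $\cX_{Y'}$ is affine over $B\GL_n$. By \cite[Theorem D and Appendix B]{Rydh}, these data descend along an affine morphism from $Y$ to a Noetherian algebraic space $Y_0$. We obtain $\pi_0\colon\cX_0\to Y_0$ of finite type with affine diagonal. It is adequately affine, because $B\GL_n$ is and the property is \'etale local on $Y_0$.

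Thus $Y_1=\Spec_{Y_0}\pi_{0*}\cO_{\cX_0}$ is an adequate moduli space of $\cX_0$. It is of finite type over $Y_0$ by \cite[Theorem 6.3.3]{Alper}. Since $\pi_*\cO_\cX=\cO_Y$, the map $\cX\to Y_1$ factors through $Y$. Hence the closed substack $\cX_0\times_{Y_1}Y$ of $\cX=\cX_0\times_{Y_0}Y$ is all of $\cX$. Apply (i) and Corollary \ref{cor:split}(iii) to $\cX_0\to Y_1$, and pull back to $Y$ to obtain $W\to\cX$. For an integral $Y$-scheme $Z$, the closure of a closed point of the generic fiber of $W\times_YZ$ is the required alteration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strata}]
After replacing $Z$ by a finite cover, the data spread out to a dense open $U$. We obtain maps $f\colon\Theta_U\to\cX$ and $U\to\cM$ that induce the same map $U\times B\bG_m\to\cX$. By Theorem \ref{thm:main}, after an alteration we may assume that $U\to\cM$ extends to $Z$. We may also assume that $Z\setminus U$ is the support of an effective Cartier divisor $D$.

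Let $j\colon U\to Z$ be the inclusion, and consider the graded algebras
\[
\cR=\cO_Z\oplus\bigoplus_{n\geq1}(j_*\cO_U)\,t^n,\qquad
\cR_N=\bigoplus_{n\geq0}\cO_Z(nND)\,t^n.
\]
The algebra $\cR$ is the fiber product of $\cO_Z$ and $(j_*\cO_U)[t]$ over $j_*\cO_U$. Milnor squares of rings give pushouts in the category of quasi-separated algebraic stacks \cite[Theorem 1.8]{AHHLR}. Apply this smooth locally on $Z\times B\bG_m$. It shows that $f$ and the map $Z\times B\bG_m\to\cX$ glue to a $Y$-morphism
\[
[\Spec_Z\cR/\bG_m]\longrightarrow\cX.
\]
Since $\cR=\bigcup_N\cR_N$ and $\cX$ is locally of finite presentation over $Y$, this morphism factors through $[\Spec_Z\cR_N/\bG_m]$ for some $N$ \cite[Appendix B]{Rydh}. The complement of the zero section in that stack is $Z$. The resulting map $Z\to\cX$ restricts to $f(1)$ on $U$, so it extends $\xi$.
\end{proof}

\section{Sharpness: proofs of Theorems \ref{thm:converse} and \ref{thm:examples}}

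\begin{proof}[Proof of Theorem \ref{thm:converse}]
Affine morphisms are S-complete, because $\ST_R$ is regular and $0$ has codimension $2$. So if $\pi$ is S-complete, then so is each $\cX'\to Y'$, and Theorem \ref{thm:main} applies.

Suppose that $\pi$ is not S-complete. By Lemma \ref{lem:dichotomy}, there is a discrete valuation ring $R$ over $Y$ such that $\cX'=\ST_R\setminus0$ is affine over $\cX_R$. This scheme is universally closed and of finite type over $R$. With the notation of that lemma's proof, suppose that $T^\circ\to\cX'$ extends to a stacky $T^\circ$-modification $\cZ\to T$. The fiber over $0$ is connected, by Zariski's connectedness theorem for the coarse space of $\cZ$. It meets the closures of both $\{x=0\}\setminus0$ and $\{y=0\}\setminus0$. So the closed fiber of $\cZ\to\Spec R$ is connected. But it surjects onto the closed fiber of $\cX'$, which consists of two closed points. This is a contradiction.
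\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:examples}]
In each of (i)--(iii), $\cX$ is the gerbe attached to a class in $H^2_{\text{\'et}}(Y,G)$, for a smooth commutative group scheme $G\to Y$ of finite type. We must show that no alteration $g\colon T\to Y$ kills the class. We may assume that $T$ is integral.

(i) Let $Y=\bP^2$, and let $i\colon D\to Y$ be the union of two distinct lines $D_1$ and $D_2$. Let $G$ be the dilatation of $\bG_{m,Y}$ along the unit section over $D$. Locally $G=\Spec A[u,(1+\delta u)^{-1}]$, where $\delta$ is an equation of $D$, so its fibers are $\bG_m$ and $\bG_a$. On the small \'etale sites of $Y$ and $T$ there are compatible exact sequences
\[
1\to G\to\bG_m\to i_*\bG_m\to1.
\]
Let $\cL$ be a line bundle on $D$ of degree $1$ on $D_1$ and degree $0$ on $D_2$. Take its boundary class in $H^2_{\text{\'et}}(Y,G)$. If $g$ kills this class, then $g^*\cL$ extends from $g^{-1}(D)$ to a line bundle $\cL'$ on $T$. The projection formula gives $\cL'\cdot g^*D_1=\deg g$ and $\cL'\cdot g^*D_2=0$. This is impossible, since $D_1$ and $D_2$ are linearly equivalent.

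(ii) Let $i\colon D\to Y=\bP^3$ be a smooth quadric, and let $\ell$ be a prime invertible in $k$. Let $G$ be the non-separated \'etale group scheme representing $i_*\bF_\ell$. It is a quotient of the constant group $\bF_\ell$, so taking $G$-invariants of quasi-coherent sheaves is exact. Hence $Y$ is the good moduli space of every $G$-gerbe. Choose
\[
\alpha\in H^2_{\text{\'et}}(Y,G)=H^2_{\text{\'et}}(D,\bF_\ell)\simeq\bF_\ell^2
\]
outside the image of $H^2_{\text{\'et}}(Y,\bF_\ell)\simeq\bF_\ell$. Its boundary in $H^3_c(U,\bF_\ell)$ is nonzero, where $U=Y\setminus D$. It therefore suffices to show that $H^3_c(U,\bF_\ell)\to H^3_c(U,Rg_*\bF_\ell)$ is injective.

We use perverse sheaves, in the spirit of Bhatt's study of absolute integral closures \cite{Bhatt}. Choose a dense affine open $j\colon U_0\to U$ on which $Rg_*\bF_\ell$ is a local system $\mathbb{L}$ in degree $0$. Consider the composite
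\[
\bF_\ell[3]\longrightarrow Rg_*\bF_\ell[3]\longrightarrow Rj_*\mathbb{L}[3]
\]
on $U$. It is a nonzero map between perverse sheaves \cite[Corollaire 4.1.3]{BBD}. Its source is simple, so its cone $\mathcal K$ is perverse. As $U$ is affine, Artin vanishing \cite[Corollaire 4.1.2]{BBD} gives $H^{-1}_c(U,\mathcal K)=0$. So the composite is injective on $H^0_c$, and hence so is the first map.

(iii) Let $Y$ be an abelian surface. Let $0\to\bG_a\to G\to J\to0$ be the universal vector extension of an elliptic curve $J$. Since $\Gamma(G,\cO_G)=\mathbb{C}$, the group $G$ acts trivially on all its representations. Hence $Y$ is the good moduli space of every $G$-gerbe. Take the image in $H^2_{\text{\'et}}(Y,G)$ of a nonzero class $\alpha\in H^2(Y,\cO_Y)$.

We may assume that $T$ is smooth and projective. Then $g^*\alpha\neq0$ by Hodge theory. Rational maps from smooth varieties to $J$ are morphisms, so $H^1_{\text{\'et}}(T,J)$ injects into the Galois cohomology of the function field of $T$. It is therefore a torsion group, and its image in the vector space $H^2(T,\cO_T)$ is zero. Thus $H^2(T,\cO_T)\to H^2_{\text{\'et}}(T,G)$ is injective, and the class survives.

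For the last assertion, let $\bG_m$ act on $\bA^4$ with weight $1$ on $x_1,x_2$ and weight $-1$ on $y_1,y_2$. The good moduli space of $\cX=[\bA^4/\bG_m]$ is the threefold $Y=\Spec k[x_iy_j]$. Suppose that a finite surjection $T\to Y$ lifts to $\cX$, with $T$ integral. Near a point $z$ over the vertex, the lift is given by four functions $x_i,y_j$, and all the products $x_iy_j$ vanish at $z$. By symmetry we may assume that $x_1(z)=x_2(z)=0$. The locus $x_1=x_2=0$ then has dimension at least $1$ at $z$ and maps to the vertex. This contradicts finiteness.
\end{proof}

\end{document}
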